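\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\title{List-critical digraphs with few vertices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We prove that if a digraph on $n\leq 2k-2$ vertices is vertex-critical for lists of size at least $k-1$, then its complement is disconnected. More precisely, it has at least $k+m+1-n$ components, where $m$ is the total number of colours. This extends theorems of Gallai and Stehl\'ik to list colouring. We also determine the minimum number of arcs of a list-critical digraph on $n$ vertices for $k+2\leq n\leq 2k-1$, and show that for correspondence colouring the threshold $2k-2$ drops to $k+\Theta(\sqrt k)$.
\end{abstract}
\maketitle

\section{Introduction}

A \emph{colouring} of a digraph, in the sense of Neumann-Lara~\cite{NL82}, is an assignment of colours to its vertices with no monochromatic directed cycle. If each vertex $v$ comes with a finite list $L(v)$ of colours, an \emph{$L$-colouring} is a colouring which gives every vertex a colour from its list. A digraph $G$ is \emph{$L$-vertex-critical} if it has no $L$-colouring, but $G-v$ has one for every vertex $v$. Taking every list to be $\{1,\ldots,k-1\}$ gives the \emph{$k$-vertex-critical} digraphs. The arcs of the \emph{complement} $\overline G$ are the ordered pairs of distinct vertices which are not arcs of $G$. Components of digraphs are always weak components, and we view an undirected graph as a digraph with two opposite arcs for each edge.

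Gallai~\cite{Gal63} proved that the complement of a $k$-vertex-critical graph of order at most $2k-2$ is disconnected; see also~\cite{Ste03}. Stehl\'ik~\cite{Ste19} proved the same for digraphs, which settled a question of Bang-Jensen, Bellitto, Schweser and Stiebitz~\cite{BJBSS20}. More general versions are due to Stiebitz, Storch and Toft~\cite{SST16}, for hypergraphs, and to Seb\H{o}~\cite{Seb19}, for hereditary set systems. In all these results every colour is available at every vertex. Our main theorem removes this assumption; it appears to be new even for undirected graphs.

\begin{theorem}
  \label{thm:main}
  Let $G$ be an $L$-vertex-critical digraph on $n\leq 2k-2$ vertices, where every list has size at least $k-1$ and the union of the lists has size $m$. Then $\overline G$ has at least $k+m+1-n$ components. In particular, $\overline G$ is disconnected.
\end{theorem}

Since $m\geq k-1$, the bound is at least $2k-n\geq 2$, and the case $m=k-1$ gives Stehl\'ik's theorem. The range of $n$ cannot be extended, and the number of components is best possible whenever $m=k-1$ or $m\geq k+2$; see Section~\ref{sec:examples}. The theorem of Noel, Reed and Wu~\cite{NRW15}, in its directed form~\cite{BHL18}, shows that $G$ contains a $k$-vertex-critical subdigraph. However, this subdigraph need not be spanning, so the earlier results say nothing about how it is attached to the rest of $G$.

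Gallai~\cite{Gal63} used his theorem to find the minimum number of edges of a $k$-critical graph of order at most $2k-1$, and Picasarri-Arrieta and Stiebitz~\cite{PS23} did the same for digraphs. We show that lists create no sparser digraphs, and no new extremal ones.

\begin{theorem}
  \label{thm:arcs}
  Let $G$ be an $L$-vertex-critical digraph on $n=k+p$ vertices, where $2\leq p\leq k-1$ and every list has size at least $k-1$. Then $G$ has at least $n(n-1)-2(p^2+1)$ arcs. Unless all lists are the same set of $k-1$ colours, $G$ has at least $n(n-1)-2p^2$ arcs.
\end{theorem}

For $p=k-1$ and undirected graphs not containing $K_k$, the first bound is due to Kostochka and Stiebitz~\cite{KS02}.

One might hope to extend Theorem~\ref{thm:main} to the \emph{correspondence colourings} of Dvo\v r\'ak and Postle~\cite{DP18}. Here every edge $uv$ carries a matching between the colours at $u$ and the colours at $v$, and no edge may receive a matched pair. Vertex-criticality with respect to such an assignment of matchings is defined as before. This extension is false, and we determine the order of magnitude of the true threshold.

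\begin{theorem}
  \label{thm:dp}
  For $k\geq 6$, let $n_k$ be the least order of a graph with a connected complement which is vertex-critical for some correspondence assignment with $k-1$ colours at each vertex. Then
  \[
    k+\sqrt{k/3}-1<n_k\leq k+2\big\lceil\sqrt{k-1}\,\big\rceil.
  \]
\end{theorem}

Stehl\'ik's proof fixes the colour classes of size at least $3$ and applies matching theory to the others. With lists there are two new difficulties: large classes compete for colours, even across components of $\overline G$, and small classes cannot be recoloured freely. We deal with the first by proving a rainbow form of Gallai's theorem (Theorem~\ref{thm:rainbow}). For the second, we allow as many colours as possible to be used on arbitrary small classes, in the spirit of the near-acceptable colourings of~\cite{NRW15}, and we turn the remaining colours into new vertices. The proof of Theorem~\ref{thm:main} uses only that single vertices are acyclic and that subsets of acyclic sets are acyclic, so it also applies to hypergraphs and to hereditary set systems.

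\section{The proof}
\label{sec:proof}

We call a set \emph{large} if it has at least three elements. The size of a maximum matching of a graph $F$ is denoted by $\nu(F)$, and $F$ is \emph{factor-critical} if $F-v$ has a perfect matching for every vertex $v$. We need the following parts of the Gallai--Edmonds Theorem; see~\cite[Theorem~3.2.1]{LP86}.

\begin{theorem}[Gallai, Edmonds]
  \label{thm:g-e}
  Let $D$ be the set of vertices of a graph $F$ which are missed by some maximum matching, let $A$ be the set of their neighbours outside $D$, and let $D_1,\ldots,D_t$ be the vertex sets of the components of $F[D]$. Then
  \begin{enumerate}
    \item each $F[D_i]$ is factor-critical;
    \item every maximum matching of $F$ has $\tfrac12(|D_i|-1)$ edges inside each $D_i$, and misses exactly $t-|A|$ vertices.
  \end{enumerate}
\end{theorem}

Let $F$ be factor-critical. A smallest partition of $V(F)$ into edges and single vertices has $\nu(F)+1$ parts. Define the \emph{gain} of a non-empty clique $K$ of $F$ as
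\[
  g(K)=|K|-1+\nu(F-K)-\nu(F),
\]
so that a smallest partition of $V(F)$ into $K$, edges and single vertices has $\nu(F)+1-g(K)$ parts. Note that $g(K)\leq 0$ if $K$ is not large. Our first lemma says that cliques cannot gain more together than they gain separately. It is a quantitative relative of a packing result of Cornu\'ejols, Hartvigsen and Pulleyblank~\cite{CHP82}.

\begin{lemma}
  \label{lem:gain}
  If $\mathcal P$ is a partition of the vertices of a factor-critical graph $F$ into cliques, then
  \[
    |\mathcal P|\geq \nu(F)+1-\sum_{K\in\mathcal P,\ |K|\geq 3} g(K).
  \]
\end{lemma}

\begin{proof}
  We use induction on the number of large parts; if there are none, the claim is clear. Otherwise, let $v$ be a vertex in a large part $K_0$, and let $M$ be a perfect matching of $F-v$ with as many edges inside parts of $\mathcal P$ as possible.

  The other edges of $M$ define a multigraph on $\mathcal P$, and this multigraph is a forest. Indeed, the edges of a cycle (possibly of length $2$) would cover exactly two vertices in each part on the cycle, and could be replaced by one edge inside each of these parts. Let $\mathcal T$ be the set of parts in the tree containing $K_0$, root this tree at $K_0$, and let $Z$ be the union of its parts. Then $M$ contains a perfect matching $M_Z$ of $F[Z]-v$. For $K\in\mathcal T$, let $\mu(K)$ be the number of edges of $M$ which lie inside $K$ or join $K$ to a child. Thus $\sum_{K\in\mathcal T}\mu(K)=\tfrac12(|Z|-1)$.

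  Given $K\in\mathcal T$, let $K_0,K_1,\ldots,K_r=K$ be the path from the root to $K$. Write its edges as $y_ix_{i+1}$, with $y_i\in K_i$ and $x_{i+1}\in K_{i+1}$, and put $x_0=v$. Replacing $y_ix_{i+1}$ by $x_iy_i$ for all $0\leq i<r$ turns $M$ into a maximum matching with exactly $\mu(K)$ edges meeting $K$. Hence $\nu(F-K)\geq\nu(F)-\mu(K)$, that is, $g(K)\geq|K|-1-\mu(K)$. It follows that
  \begin{equation}
    \label{eq:tree}
    \sum_{K\in\mathcal T,\ |K|\geq 3}g(K)\geq\sum_{K\in\mathcal T}g(K)\geq\tfrac12(|Z|+1)-|\mathcal T|.
  \end{equation}
  Let $\mathcal P'$ be obtained from $\mathcal P$ by replacing the parts in $\mathcal T$ by $\{v\}$ and the edges of $M_Z$. The right-hand side of~\eqref{eq:tree} equals $|\mathcal P'|-|\mathcal P|$, and the large parts of $\mathcal P'$ are those of $\mathcal P\setminus\mathcal T$. The lemma follows by applying the induction hypothesis to $\mathcal P'$.
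\end{proof}

Let $H$ be a graph and, for each $c$ in a finite set $\Gamma$, let $\mathcal F_c$ be a family of cliques of $H$ which is closed under taking subsets. A partition of a set $U\subseteq V(H)$ into cliques is \emph{admissible} if its large parts can be labelled by distinct elements of $\Gamma$ so that a part labelled $c$ belongs to $\mathcal F_c$. Let $\rho(U)$ be the least number of parts in an admissible partition of $U$. Clearly $\rho(U')\leq\rho(U)$ whenever $U'\subseteq U$.

\begin{theorem}
  \label{thm:rainbow}
  If $\rho(V(H)\setminus\{v\})<\rho(V(H))$ for every vertex $v$, then $H$ has at least $2\rho(V(H))-|V(H)|$ factor-critical components.
\end{theorem}

\begin{proof}
  We begin as in~\cite{Ste19}. Write $\rho=\rho(V(H))$. Among the admissible partitions of $V(H)$ with $\rho$ parts, let $\mathcal P$ be one with the least number $\sigma$ of singletons, and fix a labelling of it. Put $e_c=|B|-2$ if a part $B$ is labelled $c$, and $e_c=0$ if the label $c$ is unused. Then
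  \begin{equation}
    \label{eq:count}
    2\rho-|V(H)|=\sigma-\sum_{c\in\Gamma}e_c.
  \end{equation}

  Let $U$ be the union of the parts which are not large, and let $A,D,D_1,\ldots,D_t$ be given by Theorem~\ref{thm:g-e} for $H[U]$. Any matching of $H[U]$, together with the vertices of $U$ that it misses and the large parts of $\mathcal P$, forms an admissible partition. So the pairs in $\mathcal P$ form a maximum matching of $H[U]$, and $\sigma=t-|A|$. Moreover, for each $u\in D$, a maximum matching missing $u$ gives an admissible partition $\mathcal P_u$ with $\rho$ parts and $\sigma$ singletons, one of which is $\{u\}$. If $u$ had a neighbour $v$ in a large part, then moving $v$ to the part $\{u\}$ would contradict the choice of $\sigma$. Hence each $D_i$ induces a component of $H-A$.

  Put $\rho_i=\tfrac12(|D_i|+1)$. From now on, the gain of a clique contained in $D_i$ is computed in $H[D_i]$. We claim that
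  \begin{equation}
    \label{eq:gain}
    g(K)\leq e_c\quad\text{for every large $K\in\mathcal F_c$ contained in some $D_i$.}
  \end{equation}
  To see this, take $u\in D_i$. By Theorem~\ref{thm:g-e}, the set $D_i$ is the union of $\rho_i$ parts of $\mathcal P_u$. Split the part labelled $c$, if there is one, into a pair and $e_c$ singletons. Then repartition $D_i$ into $K$, edges and single vertices, and label $K$ by $c$. This gives an admissible partition with $\rho+e_c-g(K)$ parts, which proves~\eqref{eq:gain}.

  We now form a bipartite graph between $\{1,\ldots,t\}$ and a set of \emph{tokens}. The tokens are the vertices of $A$ and the pairs $(c,j)$ with $c\in\Gamma$ and $1\leq j\leq e_c$. A token $a\in A$ is joined to $i$ if $a$ has a neighbour in $D_i$. A token $(c,j)$ is joined to $i$ if $D_i$ contains a large $K\in\mathcal F_c$ with $g(K)\geq j$. For $I\subseteq\{1,\ldots,t\}$, let $T(I)$ be the set of tokens with a neighbour in $I$, and choose $I$ to maximise $|I|-|T(I)|$. By~\eqref{eq:count},
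  \[
    |I|\geq|I|-|T(I)|\geq t-|A|-\sum_{c\in\Gamma}e_c=2\rho-|V(H)|.
  \]
  Every set $S\subseteq T(I)$ has at least $|S|$ neighbours in $I$, since otherwise deleting these neighbours from $I$ would increase $|I|-|T(I)|$. By Hall's theorem, we can fix a matching of $T(I)$ into $I$.

  Let $A'=A\cap T(I)$ and $D'=\bigcup_{i\in I}D_i$. Each $D_i$ with $i\in I$ induces a factor-critical component of $H-A'$, so it suffices to show that $A'=\emptyset$. Suppose not. Then $V(H)\setminus A'$ has an admissible partition $\mathcal Q$ with fewer than $\rho$ parts, and each $D_i$ with $i\in I$ is a union of parts of $\mathcal Q$. Let $K_1,\ldots,K_r$ be the large parts of $\mathcal Q$ which lie in $D'$ and have positive gain, and let $c_1,\ldots,c_r$ be their labels. By Lemma~\ref{lem:gain}, the number of parts of $\mathcal Q$ in $D'$ is at least
  \begin{equation}
    \label{eq:parts}
    \sum_{i\in I}\rho_i-\sum_{\ell=1}^r g(K_\ell).
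  \end{equation}
  By~\eqref{eq:gain}, each pair $(c_\ell,g(K_\ell))$ is a token, and it belongs to $T(I)$. We repartition $D'\cup A'$ by treating each $i\in I$ as follows.
  \begin{itemize}
    \item If $i$ is matched to $a\in A'$, partition $D_i\cup\{a\}$ into $\rho_i$ edges. This is possible because $H[D_i]$ is factor-critical.
    \item If $i$ is matched to $(c_\ell,g(K_\ell))$, partition $D_i$ into at most $\rho_i-g(K_\ell)$ parts, namely a large member of $\mathcal F_{c_\ell}$, edges and single vertices.
    \item Otherwise, partition $D_i$ into $\rho_i$ edges and single vertices.
  \end{itemize}
  The number of new parts is at most~\eqref{eq:parts}, and the labels used are $c_1,\ldots,c_r$, once each. Together with the parts of $\mathcal Q$ outside $D'$, we obtain an admissible partition of $V(H)$ with fewer than $\rho$ parts, a contradiction.
\end{proof}

We turn to list colouring. For the rest of this section, $G$ is an $L$-vertex-critical digraph with vertex set $V$, all lists have size at least $s=k-1$, and $n=|V|\leq 2s+1$. (The case $n=2s+1$ is needed for Theorem~\ref{thm:arcs}.) For $S\subseteq V$, write $L(S)=\bigcup_{v\in S}L(v)$. Put
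\[
  \Gamma=L(V),\qquad m=|\Gamma|,\qquad d=m-s,\qquad V_c=\{v\in V:c\in L(v)\}.
\]
Let $H$ be the underlying undirected graph of $\overline G$. Its edges are the acyclic pairs of $G$, so every acyclic set is a clique of $H$.

Given $X\subseteq\Gamma$, say that a set $B\subseteq V$ \emph{accepts} a colour $c$ (relative to $X$) if either $B\subseteq V_c$, or $c\in X$ and $|B|\leq 2$. An \emph{$X$-colouring} is a colouring of $G$ with colours from $\Gamma$ in which every class accepts its colour. There is no $\emptyset$-colouring, so we may fix a maximal set $X\subseteq\Gamma$ for which there is no $X$-colouring. Let $Y=\Gamma\setminus X$, and let $H^*$ be obtained from $H$ by adding each $c\in Y$ as a new vertex with neighbourhood $V_c$.

\begin{lemma}
  \label{lem:components}
  The graph $H^*$ has at least $m+|X|+2-n$ factor-critical components.
\end{lemma}

\begin{proof}
  For $c\in X$, let $\mathcal F_c$ consist of the acyclic subsets of $V_c$. For $c\in Y$, let $\mathcal F_c$ consist of the sets $B$ and $B\cup\{c\}$, where $B$ is an acyclic subset of $V_c$. We apply Theorem~\ref{thm:rainbow} to $H^*$. As $H^*$ has $n+m-|X|$ vertices, it suffices to show that $\rho(V\cup Y)\geq m+1$, and that deleting any vertex leaves a set with an admissible partition into at most $m$ parts.

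  For $v\in V$, take the $m$ classes (possibly empty) of an $L$-colouring of $G-v$, and add each vertex of $Y$ to the class of that colour. For $c\in Y$, take the classes of an $(X\cup\{c\})$-colouring, and add each vertex of $Y\setminus\{c\}$ to the class of that colour. In both cases we obtain the required partition.

  Now suppose that $V\cup Y$ has an admissible partition with at most $m$ parts. For $c\in Y$, let $P_c$ be the part containing $c$. These parts are distinct, and if $P_c$ is large then its label is $c$. So if some other part is labelled $c$, then $|P_c|\leq 2$, and we may move $c$ to that other part. We may thus assume that a label $c\in Y$ can only appear on $P_c$. Give colour $c$ to $P_c\setminus\{c\}$, which is an acyclic subset of $V_c$. At most $|X|$ parts remain. Colour the large ones by their labels, which lie in $X$, and the others by distinct unused colours of $X$. This is an $X$-colouring, a contradiction.
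\end{proof}

It remains to show that $X$ is not too small. The first two paragraphs of the next proof adapt arguments of Noel, Reed and Wu~\cite{NRW15}.

\begin{lemma}
  \label{lem:rare}
  Suppose that some colour $c\in Y$ is missing from at most $s$ lists. Then $n=2s+1$. Moreover, there are a set $N\subseteq\Gamma$ of size $s-d$ and a matching $M$ of $H$ of size $s-d+1$ such that
  \begin{enumerate}
    \item[(a)] if $xx'\in M$, then $|L(x)|=|L(x')|=s$, $L(x)\cap L(x')=N$ and $L(x)\cup L(x')=\Gamma$;
    \item[(b)] every non-empty set $S$ of vertices missed by $M$ satisfies $|L(S)\setminus N|>|S|$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  The sets $V_b$, for $b\in\Gamma$, have distinct representatives $v_b$. Otherwise, by Hall's theorem, there is a minimal $\Gamma'\subseteq\Gamma$ such that $V'=\bigcup_{b\in\Gamma'}V_b$ is smaller than $\Gamma'$. By minimality, all but one of the colours in $\Gamma'$ have distinct representatives, and these exhaust the non-empty set $V'$. This colours $V'$ with distinct colours which occur in no list of $G-V'$. Since $G-V'$ has an $L$-colouring, so does $G$, a contradiction. Now choose an $(X\cup\{c\})$-colouring $f$ with $f(v_b)=b$ for as many $b$ as possible. Then $f$ uses all $m$ colours, because an unused colour $b$ could be given to $v_b$.

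  Let $B=f^{-1}(c)$. Relative to $X$, every class except $B$ accepts its colour, and $|B|\leq 2$. Since there is no $X$-colouring, Hall's theorem gives a set $\mathcal Z$ of classes such that $|N|<|\mathcal Z|$, where $N$ is the set of colours accepted by at least one class in $\mathcal Z$. Necessarily $B\in\mathcal Z$, and $N$ is exactly the set of colours of the classes in $\mathcal Z\setminus\{B\}$. In particular $c\notin N$, so each class in $\mathcal Z$ contains a vertex whose list misses $c$. Hence $|N|<|\mathcal Z|\leq s$.

  It follows that no class in $\mathcal Z$ is a singleton. Thus $B$ is a pair, and the intersection of its two lists is contained in $N$. Any two lists share at least $2s-m=s-d$ colours, so
  \[
    n\geq m+|\mathcal Z|=m+|N|+1\geq 2s+1.
  \]
  Equality must hold throughout. So $|N|=s-d$, the classes in $\mathcal Z$ form a matching $M$ satisfying~(a), and all other classes are singletons.

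  Every list has at least $d$ colours outside $N$, which gives~(b) when $|S|<d$. Suppose that $|S|\geq d$. The colour $c$ is missing from $s-d+1$ lists of vertices covered by $M$, and so from at most $d-1$ other lists; hence $c\in L(S)\setminus N$. Also, $f$ gives the vertices of $S$ distinct colours outside $N\cup\{c\}$. These colours belong to $L(S)$, because $B$ accepts all of $X$ and so $X\subseteq N$. This proves~(b).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
  Here $n\leq 2s$. Every component of $H^*$ contains a component of $H$, so by Lemma~\ref{lem:components} it suffices to show that $|X|\geq s$.

  Suppose that $h=s-|X|\geq 1$, so that $|Y|=d+h$. By Lemma~\ref{lem:rare}, each colour in $Y$ is missing from at least $s+1$ lists, whereas each list misses at most $d$ colours. Hence $(d+h)(s+1)\leq 2sd$, and so $h<d$. By Lemma~\ref{lem:components}, the number $q$ of factor-critical components of $H^*$ is at least $d-h+2$. Every list has at least $h$ colours in $Y$, so every component of $H^*$ has at least $h$ vertices in $Y$. Therefore
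  \[
    d+h=|Y|\geq qh\geq(d-h)h+2h\geq d+h.
  \]
  Equality forces $h=1$, and shows that every component of $H^*$ is factor-critical and contains exactly one vertex $c\in Y$. Its other vertices then all have the list $X\cup\{c\}$. So $H$ has a perfect matching, with at most $s$ edges, in which the two ends of each edge have the same list of size $s$. Giving distinct colours to these edges greedily, we obtain an $L$-colouring of $G$, a contradiction.
\end{proof}

\section{The examples}
\label{sec:examples}

The distinct representatives in the proof of Lemma~\ref{lem:rare} exist in any $L$-vertex-critical digraph, and they show that $m<n$. Suppose that $m<n\leq 2k-2$, and that $m=k-1$ or $m\geq k+2$. Put $j=n-m-1$. Let $G_1$ be the complement of the disjoint union of $k-j-2$ isolated vertices and a cycle of length $2j+1$. Here the cycle is a single vertex if $j=0$, is directed if $j=1$, and is undirected if $j\geq 2$. Then $G_1$ is $(k-1)$-vertex-critical. Let $G_2$ be an undirected path on $m-k+2$ vertices, and form $G$ by adding all arcs in both directions between $G_1$ and $G_2$. Put the colours $1,\ldots,k-1$ in every list and, for each edge of $G_2$, add a new colour to the lists of its two ends.

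The digraph $G_1$ needs all of the colours $1,\ldots,k-1$, and the new colours can cover all but any one vertex of $G_2$, but not the whole of $G_2$. It follows that $G$ is $L$-vertex-critical. It has $n$ vertices and $m$ colours. Since $\overline{G_2}$ is connected, $\overline G$ has exactly $k-j=k+m+1-n$ components.

For $n=2k-1$ the complement may be connected, as the complement of a cycle of length $2k-1$ shows. This can also happen when the lists differ. Take a clique on six vertices $y_i,y_i'$, for $1\leq i\leq 3$, and add vertices $x_1,x_2,x_3$, where $x_i$ is adjacent precisely to $y_j$ and $y_j'$ for $j\neq i$. Let
\[
  L(y_i)=L(y_i')=\{a,b,0,i\},\qquad L(x_i)=\{a,b,1,2,3\}\setminus\{i\}.
\]
In an $L$-colouring the clique would use all six colours, so each $x_i$ would share $a$ or $b$ with $y_i$ or $y_i'$; this cannot happen for all three values of $i$. On the other hand, give colour $a$ to $x_2,y_2$, colour $b$ to $x_3,y_3$, colour $1$ to $y_1'$ and colour $3$ to $y_3'$. The colours $0$ and $2$ can then cover $y_2'$ together with either of $x_1$ and $y_1$. By symmetry, the graph is $L$-vertex-critical. It has $k=5$, $m=6$, $n=9$ and a connected complement, so the bound $k+m+1-n$ also fails for $n=2k-1$.

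\section{The number of arcs}

\begin{proof}[Proof of Theorem~\ref{thm:arcs}]
  We keep the notation of Section~\ref{sec:proof}. If $d=0$, then $G$ is $k$-vertex-critical, so it has a spanning \emph{$k$-critical} subdigraph, that is, a minimal subdigraph with no $(k-1)$-colouring. Picasarri-Arrieta and Stiebitz~\cite[Main Theorem]{PS23} proved that, for $2\leq p\leq k-1$, the minimum number of arcs of a $k$-critical digraph of order $n=k+p$ is exactly $n(n-1)-2(p^2+1)$. So we may assume that $d\geq 1$, and we must show that $\overline G$ has at most $2p^2$ arcs.

  In an $L$-colouring of $G-v$, every colour of $L(v)$ appears on an out-neighbour of $v$. Hence all out-degrees in $\overline G$ are at most $p$. Suppose first that $\overline G$ has at least $2k-n+1$ components. Write their orders as $r_i+1$, so that $\sum r_i\leq 2p-1$. A component has at most $p(r_i+1)$ arcs, and it has at most $r_i(r_i+1)\leq pr_i$ arcs if $r_i<p$. Since $r_i\geq p$ for at most one $i$, the total is at most $p(1+\sum r_i)\leq 2p^2$.

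  By Theorem~\ref{thm:main}, the only other possibility is that $n=2s+1$ and $H$ is connected. Then $H^*$ is connected, and Lemma~\ref{lem:components} gives $|Y|\geq 2d$. As each list misses at most $d$ colours and $nd<2d(s+1)$, some colour in $Y$ is missing from at most $s$ lists. Let $N$ and $M$ be given by Lemma~\ref{lem:rare}, let $W$ be the set of $2d-1$ vertices missed by $M$, and write $R(v)=L(v)\setminus N$.

  We claim that if $w\in W$ has a neighbour $y$ in $H$ such that $L(y)=L(x)$ for some $xx'\in M$, then $L(w)=L(x')$. We may take $x=y$ if $y$ is covered by $M$. If $R(w)\cap R(y)=\emptyset$, then $L(w)\subseteq L(x')$ by~(a), and the claim follows. Otherwise, give the colours of $N$ to the edges of $M\setminus\{xx'\}$, and partition the remaining vertices into $\{w,y\}$ and singletons. The sets of colours available for these parts are
  \[
    R(w)\cap R(y),\qquad R(x'),\qquad R(u)\ \text{ for }u\in W\setminus\{w\}.
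  \]
  The first two sets are non-empty and their union contains $R(w)$, so~(b) implies Hall's condition. Thus $G$ has an $L$-colouring, a contradiction.

  Since $H$ is connected, the claim shows that every vertex has the same list as some vertex covered by $M$. Define the \emph{type} of a vertex $v$ to be the unordered partition of $\Gamma\setminus N$ into $R(v)$ and its complement; both sets have size $d$. The two ends of an edge of $M$ have the same type. By~(b), at most $d-1$ vertices of $W$ have any given list. Hence $W$ contains vertices $w_1$ and $w_2$ of different types, and in particular $d\geq 2$.

  For $w\in W$, let $\delta(w)$ be the number of edges of $M$ whose type differs from that of $w$. By the claim, every neighbour $y$ of $w$ in $H$ has $R(y)=\Gamma\setminus L(w)$. So the degree of $w$ in $H$ is at most
  \[
    |M|-\delta(w)+d-1=s-\delta(w).
  \]
  The types of $w_1$ and $w_2$ both occur in $M$, so $\delta(w)\geq 1$ for all $w\in W$. Moreover, $\delta(w_1)+\delta(w_2)\geq|M|$. Therefore $\sum_{w\in W}\delta(w)\geq|M|+2d-3\geq s$, and $\overline G$ has at most $ns-s=2s^2=2p^2$ arcs.
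\end{proof}

\section{Correspondence colouring}

For the lower bound in Theorem~\ref{thm:dp} we use the main theorem of Bernshteyn, Kostochka and Zhu~\cite{BKZ17}: if a graph $F$ has minimum degree at least $\chi(F)-1$, and
\[
  r\geq 3|E(F)|-\tfrac32(\chi(F)-1)|V(F)|,
\]
then the join of $F$ and $K_r$ can be coloured from every correspondence assignment with $\chi(F)+r$ colours at each vertex.

\begin{proof}[Proof of Theorem~\ref{thm:dp}]
  Let $G$ be a graph as in the theorem, with $k+p$ vertices, and suppose that $k\geq 3(p+1)^2$. By criticality, $G$ has minimum degree at least $k-1$. So $\overline G$ is connected with maximum degree at most $p$, and $p\geq 1$. The edges of a spanning tree of $\overline G$ split into $p$ matchings, one of which has at least $k/p\geq p+1$ edges. Hence $G$ is a subgraph of the join of $F$ and $K_{k-p-2}$, where $F$ is the complete multipartite graph with $p+1$ parts of size $2$. For this $F$, the condition above reads $r\geq 3p(p+1)$, and it holds for $r=k-p-2$. As $\chi(F)+r=k-1$, the graph $G$ is colourable. This contradiction proves the lower bound.

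  For the upper bound, put $s=k-1$, $t=\lceil\sqrt s\,\rceil$ and $q=\lceil s/t\rceil+1$. Since $t\geq 3$ and $s-t\geq 2$, a set $B$ of $s+t$ vertices can be partitioned into sets $B_1,\ldots,B_q$ with $|B_1|=|B_2|=t$ and $2\leq|B_j|\leq t$ for all $j$. Let $G$ consist of a clique on $B$ and vertices $a_1,\ldots,a_q$, where the neighbourhood of $a_j$ is $B\setminus B_j$. Then $\overline G$ is connected, and $G$ has $s+t+q\leq k+2t$ vertices.

  Fix $y\in B_2$ and put $S_1=B_1\cup\{y\}$. For $j\geq 2$, let $S_j$ be a set of size $t+1$ obtained from $B_j$ by adding vertices of $B_1$. Note that $S_j$ contains no $B_i$ with $i\neq j$. Every vertex has the colours $1,\ldots,s$, and every edge forbids its ends to have equal colours, except that an edge inside some $S_j$ allows both ends to have colour $1$.

  Suppose that $G$ has a colouring. Each of the colours $2,\ldots,s$ appears at most once on $B$, so the set $S$ of vertices of $B$ with colour $1$ has size at least $t+1$. Any two vertices of $S$ lie in a common $S_j$, and each vertex of $B\setminus S_1$ lies in exactly one $S_j$. Hence $S=S_j$ for some $j$, and all of the colours $2,\ldots,s$ appear on $B\setminus S_j$. But then every colour appears on $B\setminus B_j$, and none is left for $a_j$.

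  To colour $G-a_j$, give colour $1$ to $S_j$. To colour $G-b$, where $b\in B$, choose $j\in\{1,2\}$ with $b\notin B_j$, and give colour $1$ to $B_j\cup\{a_j\}$. In both cases exactly $s-1$ vertices of $B$ remain, including at least one from each $B_i$ with $i\neq j$. Give them the colours $2,\ldots,s$, and give each $a_i$ with $i\neq j$ the colour of one of these vertices in $B_i$. Thus $G$ is vertex-critical.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BJBSS20}
J.~Bang-Jensen, T.~Bellitto, T.~Schweser and M.~Stiebitz.
\newblock Haj\'os and Ore constructions for digraphs.
\newblock arXiv:1908.04096, 2019.

\bibitem{BHL18}
J.~Bensmail, A.~Harutyunyan and N.~K. Le.
\newblock List coloring digraphs.
\newblock {\em J. Graph Theory}, 87:492--508, 2018.

\bibitem{BKZ17}
A.~Bernshteyn, A.~Kostochka and X.~Zhu.
\newblock DP-colorings of graphs with high chromatic number.
\newblock {\em European J. Combin.}, 65:122--129, 2017.

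\bibitem{CHP82}
G.~Cornu\'ejols, D.~Hartvigsen and W.~Pulleyblank.
\newblock Packing subgraphs in a graph.
\newblock {\em Oper. Res. Lett.}, 1:139--143, 1982.

\bibitem{DP18}
Z.~Dvo\v r\'ak and L.~Postle.
\newblock Correspondence coloring and its application to list-coloring planar graphs without cycles of lengths 4 to 8.
\newblock {\em J. Combin. Theory Ser. B}, 129:38--54, 2018.

\bibitem{Gal63}
T.~Gallai.
\newblock Kritische Graphen II.
\newblock {\em Magyar Tud. Akad. Mat. Kutat\'o Int. K\"ozl.}, 8:373--395, 1963.

\bibitem{KS02}
A.~V. Kostochka and M.~Stiebitz.
\newblock A list version of Dirac's theorem on the number of edges in colour-critical graphs.
\newblock {\em J. Graph Theory}, 39:165--177, 2002.

\bibitem{LP86}
L.~Lov\'asz and M.~D. Plummer.
\newblock {\em Matching Theory}.
\newblock North-Holland, Amsterdam, 1986.

\bibitem{NL82}
V.~Neumann-Lara.
\newblock The dichromatic number of a digraph.
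\newblock {\em J. Combin. Theory Ser. B}, 33:265--270, 1982.

\bibitem{NRW15}
J.~A. Noel, B.~A. Reed and H.~Wu.
\newblock A proof of a conjecture of Ohba.
\newblock {\em J. Graph Theory}, 79:86--102, 2015.

\bibitem{PS23}
L.~Picasarri-Arrieta and M.~Stiebitz.
\newblock Minimum number of arcs in $k$-critical digraphs with order at most $2k-1$.
\newblock arXiv:2310.03584, 2023.

\bibitem{Seb19}
A.~Seb\H{o}.
\newblock Color-critical graphs and hereditary hypergraphs.
\newblock arXiv:1910.11302, 2019.

\bibitem{Ste03}
M.~Stehl\'ik.
\newblock Critical graphs with connected complements.
\newblock {\em J. Combin. Theory Ser. B}, 89:189--194, 2003.

\bibitem{Ste19}
M.~Stehl\'ik.
\newblock Critical digraphs with few vertices.
\newblock arXiv:1910.02454, 2019.

\bibitem{SST16}
M.~Stiebitz, P.~Storch and B.~Toft.
\newblock Decomposable and indecomposable critical hypergraphs.
\newblock {\em J. Comb.}, 7:423--451, 2016.

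\end{thebibliography}

\end{document}
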